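\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Short Hardness Proof for Additive Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted graph is stable if some matching has the same value as some fractional vertex cover. This is the condition under which matching games and network bargaining games have stable outcomes. Chandrasekaran, Gottschalk, K\"onemann, Peis, Schmand and Wierz studied the cheapest way to stabilize a unit-weight graph by raising edge weights. They proved that (i) an $O(|V|^{1/24-\epsilon})$-approximation for this problem gives an $O(n^{1/4-6\epsilon})$-approximation for Densest $k$-Subgraph, and that (ii) an $o(\log|V|)$-approximation implies $P=NP$.

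We derive both statements from one construction, whose analysis consists of a sum over cliques and a parity count. No structure theory of matchings or of optimal stabilizers is needed. The same construction improves the exponent $1/24$ to $1/16$ and the logarithmic bound to $2^{\log^{1-\delta}|V|}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the matching game, which goes back to Shapley and Shubik~\cite{SS71}, and in the network bargaining game of Kleinberg and Tardos~\cite{KT08}, the players are the vertices of a graph $G=(V,E)$. Two adjacent players $u,v$ can close a deal worth $w_{uv}\ge 0$, and nobody can take part in two deals. An outcome is stable if no two players would gain by leaving it for a deal with each other.

Whether such an outcome exists depends on two numbers. One is the largest weight $\nu(G,w)$ of a matching. The other is
\begin{equation}\tag{D}\label{lp:cover}
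\tau_f(G,w):=\min\Big\{\sum_{v\in V}y_v \,:\, y\in\R^V_+,\ y_u+y_v\ge w_{uv}\text{ for all }\{u,v\}\in E\Big\},
\end{equation}
the least value of a \emph{fractional $w$-vertex cover}. The weighted graph $(G,w)$ is \emph{stable} if $\nu(G,w)=\tau_f(G,w)$, and both games have stable outcomes exactly in this case~\cite{DIN99,KT08}.

When the graph is unstable, an outside party can repair it by subsidizing deals. Chandrasekaran et al.~\cite{CGK+} asked how cheaply this can be done.

\begin{definition}[Minimum Fractional Additive Stabilizer]
Call $c\in\R^E_+$ a \emph{stabilizer} of the graph $G=(V,E)$ if $(G,\1+c)$ is stable, and call $\1^Tc$ its \emph{cost}. MFASP is the problem of computing a cheapest stabilizer of a given graph.
\end{definition}

\subsection{Our contributions.}

We give a short proof of the main result of~\cite{CGK+}. It involves the Densest $k$-Subgraph problem (D$k$S), in which one seeks $k$ vertices of an $n$-vertex graph that induce as many edges as possible. All approximation algorithms below are required to run in polynomial time.

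\begin{theorem}[Chandrasekaran et al.~\cite{CGK+}]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item Let $\epsilon>0$. If MFASP has an $O(|V|^{1/24-\epsilon})$-approximation, then D$k$S has an $O(n^{1/4-6\epsilon})$-approximation.
\item If MFASP has an $o(\log|V|)$-approximation, then $P=NP$.
\end{enumerate}
\end{theorem}

The conclusion of (i) would beat the $O(n^{1/4+\epsilon})$-approximation of Bhaskara et al.~\cite{BCC+}.

The proof in~\cite{CGK+} (we refer to the arXiv version) is the only earlier one we know. It first shows that an optimal solution uses a maximum cardinality matching, and can be taken half-integral with a cover that is positive on the Tutte set. It then treats factor-critical components by ear decompositions. Finally it builds a separate graph for each part of the theorem, determines the Gallai-Edmonds decomposition of each, and brings the stabilizers of each into a normal form.

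We use one graph and no normal form. Its vertex set splits into cliques of size two, three and four, so every fractional vertex cover has value at least $|V|/2$, while no matching has more than $|V|/2$ edges. Whatever a cover spends beyond $|V|/2$ must therefore be paid by the stabilizer. This applies to every stabilizer, optimal or not, and lets us read off a solution of the original problem directly from the cover. The only outside results used for Theorem~\ref{thm:main} are that linear programs can be solved in polynomial time and, as in~\cite{CGK+}, that Set Cover is hard to approximate.

The construction also gives stronger bounds.

\begin{theorem}\label{thm:strong}\leavevmode
\begin{enumerate}[(i)]
\item Let $\alpha\ge0$. If MFASP has an $O(|V|^{\alpha})$-approximation, then D$k$S has an $O(n^{4\alpha})$-approximation.
\item Let $0<\delta<1$. If MFASP has a $2^{\log^{1-\delta}|V|}$-approximation, then $P=NP$.
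\end{enumerate}
\end{theorem}

Thus a factor of $O(|V|^{1/16-\epsilon})$ would already improve on~\cite{BCC+}. Part (ii) uses a theorem of Dinur and Safra~\cite{DSa04}, which plays no role in the proof of Theorem~\ref{thm:main}.

\subsection{Further related work.}

Several of our ingredients come from~\cite{CGK+}: the choice of the two source problems, the use of exposed vertices to force up the cover on their neighbours, the copying of these neighbours to amplify the cost, and the padding with triangles joined to all copies. An incidence graph with many copies of each vertex and one private neighbour for each edge was used by Joret and Vetta~\cite{JV15} to reduce D$k$S to rank reduction in transversal matroids, also with a loss of four in the exponent. Our graph contains such an incidence graph. The step from finding few vertices that induce $t$ edges to D$k$S, at the price of squaring the ratio, is due to Hajiaghayi and Jain~\cite{HJ06}; see also~\cite[Lemma~3.3]{JV15}. We reprove it with the usual greedy deletion~\cite{AITT00}. What we add is a way of imposing quotas with triangles, which covers both source problems at once, and the analysis through a partition into cliques.

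Stabilization has also been studied for edge deletion~\cite{BCK+}, for vertex deletion~\cite{AHS16,IKK+} and in weighted graphs~\cite{KS17}. The survey~\cite{BBJ+} gives an overview.

\section{Preliminaries}\label{sec:prelims}

We write $[q]=\{1,\dots,q\}$ and $z(K)=\sum_{j\in K}z_j$. A vertex is \emph{exposed} by a matching if it lies on none of its edges. Let $w\ge\1$ be edge weights on $G=(V,E)$. Every matching $M$ and every fractional $w$-vertex cover $y$ satisfy
\[
w(M)\ \le \sum_{\{u,v\}\in M}(y_u+y_v)\ \le\ y(V).
\]
Hence one pair with $w(M)=y(V)$ certifies that $(G,w)$ is stable. We need two more facts.
\begin{enumerate}[(a)]
\item If $w(M)=y(V)$, then $y_v\ge1$ for every neighbour $v$ of an exposed vertex. Indeed, equality above forces $y$ to vanish on exposed vertices.
\item If $K$ is a clique with at least two vertices, then $y(K)\ge|K|/2$. This is the average of the inequalities $y_u+y_v\ge1$ over the edges of $K$, scaled by $|K|/2$.
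\end{enumerate}

Both of our source problems will be phrased as follows.

\begin{definition}[Quota problem]
An instance consists of a finite set $U$, families $\F_1,\dots,\F_r$ of subsets of $U$, and integers $1\le t_i\le|\F_i|$. A set $W\subseteq U$ is \emph{feasible} if, for every $i$, at least $t_i$ members of $\F_i$ are subsets of $W$. We denote the least size of a feasible set by $\opt$, and put $s=\sum_i|\F_i|$ and $t=\sum_it_i$.
\end{definition}

Note that $U$ itself is always feasible.

\section{Inapproximability}\label{sec:hardness}

All our results follow from the next theorem.

\begin{theorem}\label{thm:reduction}
Suppose that MFASP has an $f(|V|)$-approximation. Given an instance of the quota problem and an integer $q\ge1$, let $N=4q|U|+2s+3t$. Then one can find, in time polynomial in $N$, a feasible set $W$ with
\[
|W|\le f(N)\,(\opt+t/q).
\]
\end{theorem}

We build a graph $G=(V,E)$ on $N$ vertices, shown in Figure~\ref{fig:graph}. Start with the isolated vertices
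\[
A=U\times[q]\qquad\text{and}\qquad B_i=\{b_{i,S}:S\in\F_i\}\quad(i\in[r]).
\]
To \emph{join} a triangle to a set means to make its three vertices adjacent to every vertex of the set. Add
\begin{itemize}
\item for each $a\in A$, a new triangle $T_a$ joined to all of $A$;
\item for each $i\in[r]$, exactly $t_i$ new triangles \emph{of type $i$}, each joined to $A\cup B_i$;
\item for each $i\in[r]$ and $S\in\F_i$, a new vertex $x_{i,S}$ adjacent to $b_{i,S}$ and to all of $S\times[q]$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,minimum height=7mm,inner xsep=3mm}]
\node[box] (T) at (0,1.7) {$|A|$ triangles $T_a$};
\node[box] (Q) at (4.2,1.7) {$t_i$ triangles of type $i$};
\node[box] (A) at (0,0) {$A=U\times[q]$};
\node[box] (X) at (4.2,0) {$x_{i,S}$};
\node[box] (B) at (8,0) {$B_i$};
\draw[line width=2pt] (T) -- (A);
\draw[line width=2pt] (Q) -- (A);
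\draw[line width=2pt] (Q) -- (B);
\draw (X) -- node[below] {\small to $S\times[q]$} (A);
\draw (X) -- node[below] {\small to $b_{i,S}$} (B);
\end{tikzpicture}
\caption{The graph $G$, drawn for one family $\F_i$. Thick lines are complete joins.}
\label{fig:graph}
\end{figure}

The next two lemmas translate between feasible sets and stabilizers of $G$.

\begin{lemma}\label{lem:up}
If $W$ is feasible, then $G$ has a stabilizer of cost $(q|W|+t)/2$.
\end{lemma}

\begin{proof}
For each $i$ choose $t_i$ sets $S\in\F_i$ with $S\subseteq W$, and call their vertices $x_{i,S}$ and $b_{i,S}$ \emph{chosen}. Group each $a\in A$ with $T_a$, each chosen $b_{i,S}$ with its own triangle of type $i$, and each other $b_{i,S}$ with $x_{i,S}$. The groups are disjoint cliques of size four or two. Perfect matchings of the groups form a matching $M$ that exposes exactly the chosen $x_{i,S}$.

Let $R$ consist of $W\times[q]$ and the chosen $b_{i,S}$. Set $y=0$ on the exposed vertices, $y=1$ on $R$, and $y=1/2$ elsewhere. All neighbours of exposed vertices lie in $R$, so $y_u+y_v\ge1$ on every edge. Put $c_{uv}=y_u+y_v-1$ on $M$ and $c=0$ off $M$. Then $y$ is a fractional $(\1+c)$-vertex cover whose value is the $(\1+c)$-weight of $M$. So $c$ is a stabilizer. Its cost is the sum of $y_v-1/2$ over the matched vertices, which is $|R|/2=(q|W|+t)/2$.
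\end{proof}

\begin{lemma}\label{lem:down}
From any stabilizer $c$ of $G$ one can compute in polynomial time a feasible set $W$ with $q|W|/2\le\1^Tc$.
\end{lemma}

\begin{proof}
Let $w=\1+c$, compute an optimal solution $y$ of \eqref{lp:cover}, and return
\[
W=\{u\in U: y_a\ge1\text{ for all }a\in\{u\}\times[q]\}.
\]
By stability, there is a matching $M$ with $w(M)=y(V)$.

\emph{Size.} The sets $T_a\cup\{a\}$, the triangles of types $1,\dots,r$, and the pairs $\{x_{i,S},b_{i,S}\}$ partition $V$ into cliques. By (b), each part $K$ has $y(K)\ge|K|/2$. For the $q|W|$ parts $K=T_a\cup\{a\}$ with $a\in W\times[q]$, applying (b) to $T_a$ gives more, namely $y(K)\ge3/2+1=|K|/2+1/2$. Since $|M|\le|V|/2$, we get
\[
\1^Tc\ \ge\ c(M)\ =\ y(V)-|M|\ \ge\ y(V)-|V|/2\ \ge\ q|W|/2.
\]

\emph{Feasibility.} If $M$ exposes a vertex of an added triangle, then $y\ge1$ on $A$ by (a), and $W=U$ is feasible. Otherwise, by parity, an edge of $M$ leaves each added triangle. The $|A|$ triangles $T_a$ have outside neighbours only in $A$, so they use up all of $A$. The triangles of type $i$ are therefore matched to at least $t_i$ distinct vertices $b_{i,S}$. For each such $S$, every neighbour of $x_{i,S}$ is matched into a triangle, so $x_{i,S}$ is exposed. By (a), $y\ge1$ on $S\times[q]$, that is, $S\subseteq W$.
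\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Run the approximation algorithm on $G$. By Lemma~\ref{lem:up} it returns a stabilizer of cost at most $f(N)(q\cdot\opt+t)/2$. Now apply Lemma~\ref{lem:down}.
\end{proof}

\subsection{Reduction from Densest $k$-Subgraph}

\begin{proof}[Proof of Theorems~\ref{thm:strong}(i) and~\ref{thm:main}(i)]
Suppose that MFASP has a $C|V|^\alpha$-approximation, where $C\ge1$ and $\alpha\ge0$. Let $H=(U,F)$ and $k$ be an instance of D$k$S with $n=|U|$. We may assume that $2\le k\le n$ and $F\ne\emptyset$.

For each $t=1,\dots,|F|$, apply Theorem~\ref{thm:reduction} with the single family $\F_1=F$, the quota $t$, and $q=k$. This gives a set $W$ that induces at least $t$ edges of $H$. Bring $W$ to size $k$, either by adding arbitrary vertices or by repeatedly deleting a vertex of minimum degree in the induced subgraph. Output the best of the resulting $k$-sets.

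In every run $N\le4n^2+5|F|\le7n^2$, so the approximation factor is at most $\rho:=C(7n^2)^\alpha$. Consider the run in which $t$ is the optimal value of the D$k$S instance. There $\opt\le k$ and $t\le k^2$, so $|W|\le2\rho k$. If $|W|\le k$, no edges are lost. Otherwise, note that deleting a vertex of minimum degree from a graph on $j$ vertices removes at most a $2/j$ fraction of its edges. The number of edges that remain is thus at least
\[
t\prod_{j=k+1}^{|W|}\frac{j-2}{j}\ =\ t\,\frac{k(k-1)}{|W|(|W|-1)}\ \ge\ \frac{t}{8\rho^2}.
\]
As $8\rho^2=O(n^{4\alpha})$, this proves Theorem~\ref{thm:strong}(i).

For Theorem~\ref{thm:main}(i) take $\alpha=1/24-\epsilon$. The hypothesis forces $\alpha\ge0$, because no algorithm has a factor below one on an unstable graph. Hence $4\alpha\le6\alpha=1/4-6\epsilon$.
\end{proof}

\subsection{Reduction from Set Cover}

Dinur and Steurer~\cite[Corollary~1.5]{DSt14} proved that, for every fixed $\eta>0$, it is NP-hard to approximate Set Cover within a factor of $(1-\eta)\ln L$, where $L$ is the size of the instance.

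\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $P_1,\dots,P_m$ be sets with union $[n]$. Take $U=[m]$, and for each $i\in[n]$ take the family $\F_i=\{\{j\}:i\in P_j\}$ with quota $t_i=1$. The feasible sets are exactly the index sets of set covers. With $q=t=n$, Theorem~\ref{thm:reduction} finds a set cover of size at most
\[
f(N)(\opt+1)\le2f(N)\,\opt,\qquad\text{where } 4nm\le N\le9nm.
\]
If $f(N)=o(\log N)$, this is an $o(\log L)$-approximation for Set Cover, so $P=NP$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The last argument did not use that the members of $\F_i$ are singletons, and dropping this restriction gives the remaining bound.

\begin{proof}[Proof of Theorem~\ref{thm:strong}(ii)]
With all quotas equal to one and all sets non-empty, the quota problem asks for the fewest true variables that satisfy the monotone formula $\bigwedge_{i}\bigvee_{S\in\F_i}\bigwedge_{u\in S}z_u$. This is the problem $\mathrm{MMSA}_3$. Dinur and Safra~\cite{DSa04} proved that, for every fixed $\gamma>0$, it is NP-hard to approximate within $2^{\log^{1-\gamma}L}$ on formulas of size $L$. Taking $q=t$ in Theorem~\ref{thm:reduction} again gives the factor $2f(N)$, now with $N=O(L^2)$. For $f(N)=2^{\log^{1-\delta}N}$ and large $L$, this factor is below $2^{\log^{1-\delta/2}L}$.
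\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS16}
S.~Ahmadian, H.~Hosseinzadeh and L.~Sanit\`a.
Stabilizing network bargaining games by blocking players.
In \emph{Proc.\ IPCO}, 2016.

\bibitem{AITT00}
Y.~Asahiro, K.~Iwama, H.~Tamaki and T.~Tokuyama.
Greedily finding a dense subgraph.
\emph{Journal of Algorithms} 34, 2000.

\bibitem{BBJ+}
M.~Benedek, P.~Bir\'o, M.~Johnson, D.~Paulusma and X.~Ye.
The complexity of matching games: a survey.
arXiv:2202.06898.

\bibitem{BCC+}
A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige and A.~Vijayaraghavan.
Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph.
In \emph{Proc.\ STOC}, 2010.

\bibitem{BCK+}
A.~Bock, K.~Chandrasekaran, J.~K\"onemann, B.~Peis and L.~Sanit\`a.
Finding small stabilizers for unstable graphs.
\emph{Mathematical Programming} 154:173--196, 2015.

\bibitem{CGK+}
K.~Chandrasekaran, C.~Gottschalk, J.~K\"onemann, B.~Peis, D.~Schmand and A.~Wierz.
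Additive stabilizers for unstable graphs.
\emph{Discrete Optimization} 31, 2019. arXiv:1608.06797.

\bibitem{DIN99}
X.~Deng, T.~Ibaraki and H.~Nagamochi.
Algorithmic aspects of the core of combinatorial optimization games.
\emph{Mathematics of Operations Research} 24, 1999.

\bibitem{DSa04}
I.~Dinur and S.~Safra.
On the hardness of approximating label-cover.
\emph{Information Processing Letters} 89, 2004. ECCC TR99-015.

\bibitem{DSt14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{Proc.\ STOC}, 2014. arXiv:1305.1979.

\bibitem{HJ06}
M.~T.~Hajiaghayi and K.~Jain.
The prize-collecting generalized Steiner tree problem via a new approach of primal-dual schema.
In \emph{Proc.\ SODA}, 2006.

\bibitem{IKK+}
T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi and Y.~Okamoto.
Efficient stabilization of cooperative matching games.
\emph{Theoretical Computer Science} 677, 2017.

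\bibitem{JV15}
G.~Joret and A.~Vetta.
Reducing the rank of a matroid.
arXiv:1211.4853.

\bibitem{KT08}
J.~Kleinberg and \'E.~Tardos.
Balanced outcomes in social exchange networks.
In \emph{Proc.\ STOC}, 2008.

\bibitem{KS17}
Z.~K.~Koh and L.~Sanit\`a.
Stabilizing weighted graphs.
arXiv:1709.01982.

\bibitem{SS71}
L.~S.~Shapley and M.~Shubik.
The assignment game I: the core.
\emph{International Journal of Game Theory} 1:111--130, 1971.

\end{thebibliography}

\end{document}
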